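\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\LR}{c^{\lambda}_{\mu\nu}}
\newcommand{\F}{\mathcal F_0}

\begin{document}
\begin{center}
{\LARGE Almost All Littlewood--Richardson Coefficients Are Positive:
Convex Limit Shapes of Random Integer Partitions and Horn's Inequalities\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that, among the triples of partitions with $|\lambda|=|\mu|+|\nu|=n$, the proportion for which the Littlewood--Richardson coefficient $\LR$ vanishes is asymptotic to $C_*n^{-(\sqrt2-1)/2}$, with an explicit constant $C_*\approx6.93$. Almost all zeros are caused by the first rows or the first columns, and a typical coefficient is exponentially large in $n$. Positivity is universal: it holds with high probability for a wide class of multiplicative ensembles with equiweighted parts, including strict partitions. The reason is that the limit shapes of these ensembles are convex. We show that for diagrams close to three dilates of a convex shape, Horn's inequalities follow from simple conditions on the long rows and columns.
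\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Integer partitions and the positivity problem}

For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$, write $|\lambda|$ for its size and $\lambda'$ for its conjugate. The partition $\mu+\nu$ has parts $\mu_i+\nu_i$, whereas $\mu\cup\nu$ collects the parts of both $\mu$ and $\nu$. The \emph{Littlewood--Richardson coefficients} are the structure constants of the Schur functions,
\[
s_\mu s_\nu=\sum_{|\lambda|=|\mu|+|\nu|}\LR\,s_\lambda .
\]
Their positivity answers several classical questions at once (see \cite{Fu}). It means that $\lambda$ is the spectrum of a sum of Hermitian matrices with spectra $\mu$ and $\nu$. It also means that an abelian $p$-group of type $\lambda$ has a subgroup of type $\mu$ with quotient of type $\nu$.

By the work of Klyachko \cite{Kl} and Knutson and Tao \cite{KT}, positivity is equivalent to Horn's recursive system of linear inequalities. The most obvious necessary conditions are
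\begin{equation}\label{eq:weyl}
\max(\mu_1,\nu_1)\le\lambda_1\le\mu_1+\nu_1,\qquad
\max(\mu'_1,\nu'_1)\le\lambda'_1\le\mu'_1+\nu'_1 .
\end{equation}
The full system is exponentially large, and it does not readily tell \emph{how often} $\LR>0$.

For the Kostka numbers, the corresponding question is Macdonald's problem on the dominance order \cite[Ch.~I, \S1]{Ma}. Pittel \cite{Pi} proved that almost all Kostka numbers vanish, and a polynomial rate was obtained in \cite{MMM}. Similar questions about character values and Kronecker coefficients are discussed in \cite{PPV,PP}.

Asymptotic work on $\LR$ has mostly concerned other aspects. Biane \cite{Bi} found the shape of the dominant constituents of $s_\mu s_\nu$, and Pak, Panova and Yeliussizov \cite{PPY} estimated the largest coefficient. Horn's problem in infinite dimensions is treated in \cite{BLT}; see also the recent preprint \cite{Sl} on Littlewood--Richardson inequalities and Kronecker coefficients. Closest in spirit to the present paper is the work of Luo and Sellke \cite{LS}, who used limit shapes to find constituents of the tensor square of the staircase character. We know of no earlier determination of the proportion of nonzero Littlewood--Richardson coefficients.

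\subsection{Multiplicative ensembles and their limit shapes}

Let $\F(u)=\sum_{k\ge0}c_ku^k$, with $c_0=1$ and $c_k\ge0$. The associated \emph{multiplicative ensemble with equiweighted parts} is the law $P_n$ on partitions of $n$ with weights $\prod_\ell c_{X_\ell}$, where $X_\ell$ counts the parts equal to $\ell$. The choices $\F(u)=(1-u)^{-1}$ and $\F(u)=1+u$ give uniform and uniform strict partitions.

The limit shape theory of multiplicative measures goes back to Vershik \cite{Ve} (see also \cite{Ya}). For equiweighted parts, Bogachev \cite{Bo} proved under mild conditions that the Young diagram, shrunk by the factor $\sqrt n$, approaches the graph of
\begin{equation}\label{eq:shape}
\omega^*(x)=\gamma^{-1}\phi(\gamma x),\qquad
\phi(x):=\ln\F(\e^{-x}),\qquad \gamma^2:=\int_0^\infty\phi(x)\dd x .
\end{equation}
Our starting point is that $\phi$ is the logarithm of a Laplace transform, so that \emph{every such limit shape is convex}.

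\subsection{An outline of the main results}

\begin{theorem}\label{th:A}
Choose $(\lambda,\mu,\nu)$ uniformly among all triples of partitions with $|\lambda|=|\mu|+|\nu|=n$, and let $n\to\infty$.

\textup{(a)} We have $P\{\LR=0\}\sim C_*\,n^{-(\sqrt2-1)/2}$, where
\[
C_*=\Bigl(4\,\Gamma(\sqrt2)+2^{1/\sqrt2}\,\Gamma(1/\sqrt2)^2\Bigr)\Bigl(\frac{\pi^2}{6}\Bigr)^{(\sqrt2-1)/2}\approx6.93 .
\]

\textup{(b)} Conditionally on $\LR=0$, one of the inequalities \eqref{eq:weyl} fails with probability tending to $1$.

\textup{(c)} There is a constant $c>0$ such that $P\{\LR\ge\e^{cn}\}\to1$.
\end{theorem}

Part (c) gives the correct order of $\ln\LR$, since always $\LR\le2^{n/2}$ \cite{PPY}. Versions with prescribed sizes of $\mu$ and $\nu$ are given in Theorems \ref{th:zeros} and \ref{th:size}. The second result is stated here informally; the precise form is Theorem~\ref{th:univ}.

\begin{theorem}\label{th:B}
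Let $\lambda,\mu,\nu$ have laws $P_n,P_m,P_{n-m}$, where $m/n$ tends to a limit in $(0,1)$. Under the conditions of \cite{Bo} and a regularity condition on $\F$ at $u=1$, the probability that $\LR>0$ tends to $1$.
\end{theorem}

Both theorems rest on a deterministic criterion (Theorem \ref{th:det}). A convex shape is a mixture of triangles. For three triangles whose sides form a Pythagorean triple, we verify all of Horn's inequalities, with room to spare, using only the dominance order among the index sets. This room absorbs the fluctuations in the bulk of the diagrams. The long rows and columns are treated separately.

We do not determine whether $n^{-1}\ln\LR$ converges. Ensembles whose limit shape grows like a power at the origin are not covered.

\subsubsection*{Layout.}
Section \ref{s2} extracts four consequences of Horn's recursion, and Section \ref{s3} applies them to convex shapes. The criterion is proved in Section \ref{s4}. Section \ref{s5} contains the estimates for random partitions, Section \ref{s6} the proofs of the main results, and Section \ref{s7} some examples.

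\subsubsection*{Some notation.}
We put $x_+=\max(x,0)$ and write $p(n)$ for the number of partitions of $n$. The dilate of a function $\omega$ by $a>0$ is $\omega_a(x):=a\,\omega(x/a)$. Throughout, $s,t>0$ are fixed and
\[
s^2+t^2=1,\qquad d:=s+t-1>0 .
\]
The letters $c,C$ denote positive constants, and ``w.h.p.'' means with probability tending to $1$.

\section{Horn's inequalities}\label{s2}

\subsection{Horn triples}

For a set $I=\{i_1<\dots<i_r\}$ of positive integers, let $\tau(I):=(i_r-r,\dots,i_1-1)$. Three $r$-element subsets $I,J,K\subset\{1,\dots,D\}$, with $1\le r<D$, form a \emph{Horn triple} if $c^{\tau(K)}_{\tau(I)\tau(J)}>0$.

\begin{theorem}[\cite{Kl,KT}; see \cite{Fu}]\label{th:horn}
Let $\lambda,\mu,\nu$ have at most $D$ parts and $|\lambda|=|\mu|+|\nu|$. Then $\LR>0$ if and only if, for every Horn triple,
\begin{equation}\label{eq:horn}
\sum_{k\in K}\lambda_k\le\sum_{i\in I}\mu_i+\sum_{j\in J}\nu_j .
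\end{equation}
\end{theorem}

We also use three standard facts \cite{Ma,KT}.
\begin{itemize}
\item[(F1)] Conjugating all three partitions does not change $\LR$.
\item[(F2)] If $\LR>0$, then $\lambda$ contains $\mu$ and $\nu$, and $\lambda\preceq\mu+\nu$ in the dominance order. The last relation is equivalent to $\lambda'\succeq\mu'\cup\nu'$.
\item[(F3)] Adding to $(\lambda,\mu,\nu)$ a triple with a positive coefficient does not decrease $\LR$, because adding a fixed hive is injective. By (F1), the same holds for unions.
\end{itemize}

\subsection{Counting functions}

Fix a Horn triple and a scale $L>0$. Let $f(x)$ be the Lebesgue measure of
\[
[0,x]\cap\bigcup_{i\in I}\bigl((i-1)/L,\;i/L\bigr],
\]
and define $g,h$ in the same way from $J,K$. Put $\bar f(x):=x-f(x)$, and similarly for $\bar g,\bar h$. All six functions are nondecreasing and $1$-Lipschitz. Capital letters denote their integrals; for example,
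\[
F(w):=\int_0^wf(x)\dd x=\int_0^\infty(w-x)_+\dd f(x),\qquad F(w)+\bar F(w)=\tfrac12w^2 .
\]

\begin{lemma}\label{lm:four}
\textup{(i)} We have $h\le\min(f,g)$.

\textup{(ii)} If $Lx$ and $Ly$ are nonnegative integers with sum at most $D$, then $h(x+y)\le f(x)+g(y)$. Equivalently, $\bar h(x+y)\ge\bar f(x)+\bar g(y)$.

\textup{(iii)} For $w_0,w_1,w_2\ge0$ and $a=h(w_0)$,
\[
F(w_1)+G(w_2)-H(w_0)\ge(w_1+w_2-w_0)\,a-\tfrac12a^2 .
\]

\textup{(iv)} For $w_0,w_1,w_2\ge0$ and $b_1=\bar f(w_1)$, $b_2=\bar g(w_2)$,
\[
\bar H(w_0)-\bar F(w_1)-\bar G(w_2)\ge(w_0-w_1)\,b_1+(w_0-w_2)\,b_2-b_1b_2 .
\]
\end{lemma}

\begin{proof}
By homogeneity, assume that $L=1$. Part (i) expresses the inclusions $\tau(I),\tau(J)\subset\tau(K)$. Part (ii) is \eqref{eq:horn} for the one-column partitions of sizes $x+y$, $x$, $y$, whose coefficient is $1$.

Let $S_I(a)$ be the sum of the $a$ smallest of the $r$ entries of $\tau(I)$, and let $T_I(b)$ be the sum of the first $b$ parts of $\tau(I)'$. Extend both to real arguments by linear interpolation. The $q$-th element of $I$ is $q+(i_q-q)$, and the $q$-th positive integer outside $I$ is $q+r-\tau(I)'_q$. Therefore
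\begin{align*}
F(w)&=\max_{0\le a\le r}\bigl\{wa-\tfrac12a^2-S_I(a)\bigr\},\\
\bar F(w)&=\max_{b\ge0}\bigl\{(w-r)\,b-\tfrac12b^2+T_I(b)\bigr\},
\end{align*}
with the maxima attained at $a=f(w)$ and $b=\bar f(w)$. The same holds for $J$ and $K$. Since $|\tau(K)|=|\tau(I)|+|\tau(J)|$, fact (F2) gives
\[
S_K(a)\ge S_I(a)+S_J(a),\qquad T_K(b_1+b_2)\ge T_I(b_1)+T_J(b_2).
\]
To obtain (iii), evaluate $H(w_0)$ at its maximizer $a$, and use this $a$ as a trial value for $F$ and $G$. To obtain (iv), evaluate $\bar F(w_1)$ and $\bar G(w_2)$ at their maximizers, and use $b_1+b_2$ as a trial value for $\bar H$.
\end{proof}

\section{Convex shapes}\label{s3}

\subsection{Admissible shapes}

\begin{definition}\label{def:adm}
A $C^2$ function $\omega\colon(0,\infty)\to(0,\infty)$ with $\omega(\infty)=0$ and $\omega''>0$ is \emph{admissible} if
\begin{itemize}
\item $\omega''(x)\sim C\e^{-\gamma x}$ as $x\to\infty$, for some $C,\gamma>0$;
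\item $\omega''$ is regularly varying at $0$, with index at least $-2$.
\end{itemize}
\end{definition}

By Karamata's theorem \cite[\S1.5]{BGT}, an admissible shape satisfies
\begin{equation}\label{eq:slow}
x^2\omega''(x)+x\,|\omega'(x)|=o(\omega(x)),\qquad x\to0 .
\end{equation}
In particular, $\omega$ is slowly varying at $0$. Karamata's theorem and the exponential decay also show that for each $k>1$ there is a constant $C_k$ such that
\begin{equation}\label{eq:doubling}
\begin{aligned}
\int_w^\infty x^2\omega''(x)\dd x&\le C_k\int_{w/k}^wx^2\omega''(x)\dd x&&(w\ge1),\\
\int_0^w x^2\omega''(x)\dd x&\le C_k\int_w^{kw}x^2\omega''(x)\dd x&&(w\le1).
\end{aligned}
\end{equation}

We need truncations of $\omega$. Given $0\le\delta\le\frac12$ and $M\ge2$, let $\Pi$ be the measure with density $\omega''$ on $(\delta,M)$ and an atom of mass $|\omega'(M)|$ at $M$. Put $\hat\omega(x):=\int(w-x)_+\dd\Pi(w)$. Then $\hat\omega=(\omega-\omega(M))_+$ on $(\delta,\infty)$, and $\hat\omega$ continues along its tangent line on $[0,\delta]$. Its dilates are mixtures of triangles,
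\begin{equation}\label{eq:mix}
\hat\omega_a(x)=\int(aw-x)_+\dd\Pi(w).
\end{equation}

\subsection{Three triangles}

For $\eps,w>0$, set
\begin{align*}
\Delta_+(w)&:=F((1-\eps)sw)+G((1-\eps)tw)-H((1+\eps)w),\\
\Delta_-(w)&:=\bar H((1-\eps)w)-\bar F((1+\eps)sw)-\bar G((1+\eps)tw).
\end{align*}
These measure the slack in a Horn inequality, and in its complementary form, after the triangles have been dilated in the unfavourable direction. Let $\varrho(w):=h(w)/w$ be the density of $K$ at scale $w$.

\begin{lemma}\label{lm:tri}
If $\eps$ is small enough in terms of $s$ and $t$, then for every Horn triple and all $L,w>0$:

\textup{(i)} $\Delta_+(w)\ge0$ if $\varrho(w)\le\frac74d$;

\textup{(ii)} $\Delta_-(w)\ge0$ if $\varrho(w)\ge\frac54d$;

\textup{(iii)} $\Delta_\pm(w)\ge\frac1{10}d^2w^2$ if $\frac54d\le\varrho(w)\le\frac74d$;

\textup{(iv)} $\Delta_\pm(w)\ge-6\eps w^2$ in all cases.
\end{lemma}

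\begin{proof}
Since $s^2+t^2=1$, the two expressions coincide when $\eps=0$. Each of them moves by at most $3\eps w^2$ under the dilation, so
\begin{equation}\label{eq:diff}
|\Delta_+(w)-\Delta_-(w)|\le6\eps w^2 .
\end{equation}

Let $\varrho=\varrho(w)\le\frac74d$. Then $a:=h((1+\eps)w)$ lies between $\varrho w$ and $(\varrho+\eps)w$. By Lemma \ref{lm:four}(iii),
\[
\Delta_+(w)\ge a\,\bigl\{(d-3\eps)\,w-\tfrac12a\bigr\}\ge aw\,\bigl(\tfrac18d-4\eps\bigr)\ge\tfrac1{10}\varrho\,d\,w^2 .
\]
This proves (i) and, together with \eqref{eq:diff}, also (iii).

Let $\varrho\ge\frac54d$. Apply Lemma \ref{lm:four}(iv) with $w_0=(1-\eps)w$, $w_1=(1+\eps)sw$ and $w_2=(1+\eps)tw$. For small $\eps$ we have $w_1,w_2\le w_0$, so Lemma \ref{lm:four}(i) gives
\[
\max(b_1,b_2)\le\bar h(w)\le\bigl(1-\tfrac54d\bigr)w\le(1-d-4\eps)\,w\le(w_0-w_1)+(w_0-w_2).
\]
Multiplying by $\min(b_1,b_2)$ yields $b_1b_2\le(w_0-w_1)b_1+(w_0-w_2)b_2$, which proves (ii).

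Finally, (iv) follows from (i), (ii) and \eqref{eq:diff}.
\end{proof}

\begin{remark}
Compatibility of three triangular spectra with matching areas is suggested by the joint mixability theorem for monotone densities \cite{WW}. We do not use that theorem, since we need the slack in Lemma \ref{lm:tri}.
\end{remark}

\subsection{Superposition of scales}

\begin{proposition}\label{pr:alt}
Let $\omega$ be admissible. There is $\eps\in(0,\frac12)$, independent of $\delta$, $M$ and $L$, such that every Horn triple satisfies at least one of the inequalities
\begin{align}
\int\hat\omega_{1+\eps}\dd h&\le\int\hat\omega_{(1-\eps)s}\dd f+\int\hat\omega_{(1-\eps)t}\dd g,\label{eq:I}\\
\int\hat\omega_{1-\eps}\dd\bar h&\ge\int\hat\omega_{(1+\eps)s}\dd\bar f+\int\hat\omega_{(1+\eps)t}\dd\bar g.\label{eq:II}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:mix}, these say that $\int\Delta_+\dd\Pi\ge0$ and $\int\Delta_-\dd\Pi\ge0$, respectively. Put $k:=\e^{d/4}<2$. Since $\varrho'(w)=(h'(w)-\varrho(w))/w$ almost everywhere,
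\begin{equation}\label{eq:lip}
|\varrho(w)-\varrho(\tilde w)|\le|\ln(w/\tilde w)| .
\end{equation}

Suppose that $\varrho(1)\le\frac32d$. Let $w_-\le1\le w_+$ be the endpoints of the maximal interval containing $1$ on which $\varrho\le\frac32d$. On that interval $\Delta_+\ge0$.

If $w_+\ge M$, then $\Pi$ has no mass beyond $w_+$. Otherwise $\varrho(w_+)=\frac32d$, and by \eqref{eq:lip} Lemma \ref{lm:tri}(iii) applies on $[w_+/k,w_+]\subset[\delta,M)$. Using Lemma \ref{lm:tri}(iv), the bound $M^2|\omega'(M)|\le\int_M^\infty x^2\omega''(x)\dd x$, and \eqref{eq:doubling}, we get
\[
\int_{(w_+,\infty)}(-\Delta_+)_+\dd\Pi\le6\eps\int_{w_+}^\infty x^2\omega''(x)\dd x\le\frac{60\,\eps\,C_k}{d^2}\int(\Delta_+)_+\dd\Pi .
\]
The range $(0,w_-)$ has no mass if $w_-\le\delta$. Otherwise it obeys the same bound, by means of the interval $[w_-,kw_-]$. Hence $\int\Delta_+\dd\Pi\ge0$ as soon as $120\,\eps\,C_k\le d^2$.

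If $\varrho(1)>\frac32d$, the same argument applies to $\Delta_-$ and the maximal interval containing $1$ on which $\varrho\ge\frac32d$.
\end{proof}

\section{A deterministic criterion for positivity}\label{s4}

For a partition $\kappa$, let $y_\kappa(x):=L^{-1}\kappa'_{\lceil xL\rceil}$ ($x>0$) be the boundary of its rescaled diagram.

\begin{theorem}\label{th:det}
Let $\omega$ be admissible and $\eta\in(0,1)$. There are $\zeta>0$ and $L_0$, depending on $\omega,s,t,\eta$, with the following property. Suppose that $L\ge L_0$, $|\lambda|=|\mu|+|\nu|$, and:

\textup{(a)} $|y_\lambda-\omega|$, $|y_\mu-\omega_s|$ and $|y_\nu-\omega_t|$ are at most $\zeta$ on $[\zeta,\infty)$, and on all of $(0,\infty)$ if $\omega(0+)<\infty$;

\textup{(b)} $(\mu\cup\nu)_i\le\lambda_i\le\mu_i+\nu_i$ for $i\le\eta L$;

\textup{(c)} if $\omega(0+)=\infty$, then for $j\le\eta L$
\[
\lambda'_j\le(1-\eta)(\mu'_j+\nu'_j),\qquad\lambda'_{2j}\ge(1+\eta)\max(\mu'_j,\nu'_j).
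\]
Then $\LR>0$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{th:horn} to $\lambda',\mu',\nu'$, with $D=\mu_1+\nu_1$. Since the sizes match, the inequality for a given Horn triple has two equivalent forms,
\begin{equation}\label{eq:goal}
\int y_\lambda\dd h\le\int y_\mu\dd f+\int y_\nu\dd g,\qquad
\int y_\lambda\dd\bar h\ge\int y_\mu\dd\bar f+\int y_\nu\dd\bar g .
\end{equation}
We prove the first form when \eqref{eq:I} holds and the second when \eqref{eq:II} holds. Take $\eps$ from Proposition \ref{pr:alt} and put $(a_0,a_1,a_2):=(1,s,t)$. Further constants are chosen in the order $\rho,R,\delta,\zeta,L_0$.

\medskip\noindent\emph{Step 1: the long rows.}
For $b<b'$ we have $\omega_{b'}\ge(b'/b)\,\omega_b$, and $\omega_{b'}/\omega_b\to\infty$ at infinity. Hence, for all small $\rho>0$,
\begin{equation}\label{eq:rho}
\omega_{b'}(x)\ge\omega_b(x)+3\rho\qquad\text{whenever}\quad\omega_b(x)\ge\tfrac12\rho\min(s,t),
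\end{equation}
for the six pairs $(b,b')=((1-\eps)a_i,\,a_i)$ and $(a_i,\,(1+\eps)a_i)$. Fix such a $\rho<\min(\eta/4,\omega(2))$, define $M$ by $\omega(M)=\rho$, and let $k:=\lceil\rho L\rceil$. We assume that $\zeta\le\rho/2$ and $k\le1.1\rho L$.

The $i$-th row contributes $L^{-1}h(\lambda_i/L)$ to $\int y_\lambda\dd h$, and likewise for the other integrals in \eqref{eq:goal}.
\begin{itemize}
\item For the first form, delete the first $k$ rows of each partition. By (b) and Lemma \ref{lm:four}(ii), they satisfy $h(\lambda_i/L)\le f(\mu_i/L)+g(\nu_i/L)$.
\item For the second form, delete the first $k$ rows of $\mu$ and of $\nu$, and the first $2k$ rows of $\lambda$. By (b), the deleted rows of $\mu$ and $\nu$ can be matched with distinct deleted rows of $\lambda$ that are at least as long. Also $\bar h\ge\max(\bar f,\bar g)$.
\end{itemize}
In either case it remains to prove the relevant inequality for the boundaries $y_0,y_1,y_2$ of what is left of $\lambda,\mu,\nu$. Each $y_i$ has the form $(y-k/L)_+$ or $(y-2k/L)_+$, where $y$ is the original boundary.

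Let $\check\omega:=(\omega-\rho)_+$. Wherever (a) applies,
\begin{equation}\label{eq:sand}
\check\omega_{(1-\eps)a_i}\le y_i\le\check\omega_{(1+\eps)a_i} .
\end{equation}
Indeed, if $\omega_{a_i}(x)<\rho/2$ then $y_i(x)=0$. Otherwise \eqref{eq:rho} gives $\check\omega_{(1+\eps)a_i}(x)\ge\omega_{a_i}(x)+\rho\ge y_i(x)$. For the lower bound, if $\check\omega_{(1-\eps)a_i}(x)>0$, then \eqref{eq:rho} gives $y_i(x)\ge\omega_{a_i}(x)-3\rho\ge\omega_{(1-\eps)a_i}(x)$.

If $\omega(0+)<\infty$, take $\delta=0$, so that $\hat\omega=\check\omega$. Then \eqref{eq:sand} and Proposition \ref{pr:alt} complete the proof. From now on let $\omega(0+)=\infty$.

\medskip\noindent\emph{Step 2: the long columns.}
Fix $R>1$ with $R^2\le\min(s+t,\,1/s,\,1/t,\,1+\eps/2)$. Put $T:=\hat\omega(0)$ and $T':=(1+\eps/2)\,T\ge R^2T$. By \eqref{eq:slow}, $T\sim\omega(\delta)$ as $\delta\to0$. As $\omega$ is slowly varying and unbounded, we can fix $\delta\in(0,\frac12]$ so small that
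\begin{equation}\label{eq:T}
\omega(2\delta)\le RT,\qquad\hat\omega_{(1+\eps)a_i}(2\delta)\ge a_iT',
\end{equation}
and such that, for any $\zeta\le\rho/2$, condition (a) implies
\begin{equation}\label{eq:R}
R^{-1}a_i\,\omega(x)\le y_i(2x)\le y_i(x)\le R\,a_i\,\omega(x),\qquad\zeta\le x\le2\delta .
\end{equation}
Then take $\zeta\le\min(\rho/2,\delta,\eta/2)$ so small that \eqref{eq:R} forces
\begin{equation}\label{eq:big}
\eta\,y_i(x)\ge2T+3\rho,\qquad x\le\zeta .
\end{equation}

Define the nonincreasing step functions
\[
\varphi_i:=(y_i-a_iT)_+,\qquad\psi_i:=(y_i-a_iT')_+ .
\]
By \eqref{eq:T} and \eqref{eq:R}, $\psi_i$ vanishes on $[2\delta,\infty)$. We claim that, on $(0,\infty)$,
\begin{gather}
\hat\omega_{(1-\eps)a_i}+\varphi_i\le y_i\le\hat\omega_{(1+\eps)a_i}+\psi_i\qquad(i=0,1,2),\label{eq:env}\\
\psi_0\le\varphi_1+\varphi_2,\qquad\max(\psi_1(x),\psi_2(x))\le\varphi_0(2x).\label{eq:tops}
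\end{gather}

The lower bound in \eqref{eq:env} is clear where $\varphi_i>0$. Elsewhere $x>\zeta$ by \eqref{eq:big}, and it follows from \eqref{eq:sand} and $\hat\omega\le\check\omega$. The upper bound follows from \eqref{eq:sand} for $x\ge2\delta$, and from \eqref{eq:T} for $x<2\delta$.

Only $x<2\delta$ matters in \eqref{eq:tops}. For $\zeta\le x<2\delta$, put $v:=(\omega(x)/R-T)_+$. By \eqref{eq:R} we have $\psi_i(x)\le a_iR^2v$ and $\varphi_i(x)\ge\varphi_i(2x)\ge a_iv$. Both inequalities now follow from the choice of $R$. For $x<\zeta$ and $L$ large, (c) and \eqref{eq:big} give
\begin{gather*}
y_0(x)\le(1-\eta)\bigl(y_1(x)+y_2(x)+3\rho\bigr)\le y_1(x)+y_2(x)-2T,\\
y_0(2x)\ge(1+\eta)\,y_i(x)-3\rho\ge y_i(x)+2T\qquad(i=1,2).
\end{gather*}
These again imply \eqref{eq:tops}.

\medskip\noindent\emph{Step 3: conclusion.}
Suppose that \eqref{eq:I} holds. Since $\varphi_1,\varphi_2$ are nonincreasing and $h\le\min(f,g)$, the first inequality in \eqref{eq:tops} gives
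\[
\int\psi_0\dd h\le\int\varphi_1\dd f+\int\varphi_2\dd g .
\]
Adding \eqref{eq:I} and using \eqref{eq:env}, we obtain $\int y_0\dd h\le\int y_1\dd f+\int y_2\dd g$.

Suppose that \eqref{eq:II} holds. For $z>0$, let $x_0,x_1,x_2$ be the lengths of the intervals on which $\varphi_0,\psi_1,\psi_2$ exceed $z$. By \eqref{eq:tops}, $x_0\ge x_1+x_2$. The numbers $Lx_1,Lx_2$ are integers with sum at most $D$, so $\bar h(x_0)\ge\bar f(x_1)+\bar g(x_2)$ by Lemma \ref{lm:four}(ii). Integration over $z$ gives
\[
\int\varphi_0\dd\bar h\ge\int\psi_1\dd\bar f+\int\psi_2\dd\bar g .
\]
Adding \eqref{eq:II} and using \eqref{eq:env}, we obtain $\int y_0\dd\bar h\ge\int y_1\dd\bar f+\int y_2\dd\bar g$.
\end{proof}

\section{Estimates for random partitions}\label{s5}

\subsection{Assumptions and conditioning}

\begin{assumption}\label{as}
The function $H_0(u)=\ln\F(u)=\sum_{k\ge1}a_ku^k$ satisfies:

(i) $\sum_k|a_k|\,k^{-1/2}<\infty$;

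(ii) $H_0(u)-\Re\,H_0(u\e^{\mathrm i\vartheta})\ge\delta_*u\,(1-\cos\vartheta)$ for some $\delta_*>0$, all $u\in(0,1)$ and all real $\vartheta$;

(iii) the second derivative of $\phi(x)=H_0(\e^{-x})$ is regularly varying at $0$, with index at least $-2$.
\end{assumption}

Conditions (i) and (ii) are those of \cite{Bo}. Condition (iii) is new, and holds for instance if $\F$ has radius of convergence greater than $1$.

Letting $u\to0$ in (ii) shows that $c_1>0$, so $\phi''(x)\sim c_1\e^{-x}$ at infinity. Moreover, $\phi''(x)$ is the variance of the law with weights $c_k\e^{-kx}$, and hence is positive. Thus $\omega^*$ in \eqref{eq:shape} is admissible.

We use Fristedt's conditioning device \cite{Fr}. Put $\alpha=\gamma/\sqrt n$ and $z=\e^{-\alpha}$. Let $Q_z$ be the law of a partition $\kappa$ with independent counts,
\[
Q_z\{X_\ell=k\}=c_kz^{k\ell}/\F(z^\ell).
\]
Then $P_n$ is $Q_z$ conditioned on $|\kappa|=n$. Under $Q_z$, the count $X_\ell$ has mean $|\phi'(\alpha\ell)|$ and variance $\phi''(\alpha\ell)$. We quote two results of Bogachev.

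\begin{theorem}[{\cite[Corollary 5.2 and Theorem 5.6]{Bo}}]\label{th:bog}
Under \textup{(i)} and \textup{(ii)}, $Q_z\{|\kappa|=n\}\asymp n^{-3/4}$. Under $P_n$, for each $\delta>0$,
\[
\sup_{x\ge\delta}\bigl|n^{-1/2}\kappa'_{\lceil x\sqrt n\rceil}-\omega^*(x)\bigr|\to0\quad\text{in probability.}
\]
\end{theorem}

For the extreme parts, conditioning costs only a constant factor.

\begin{lemma}\label{lm:transfer}
Let $W:=\{\ell\colon1<\alpha\ell\le2\}$. If an event $B$ depends only on the counts $X_\ell$ with $\ell\notin W$, then $P_n(B)\le C\,Q_z(B)$. Also $Q_z\{|\kappa|=k\}\le C\,Q_z\{|\kappa|=n\}$ for all $k$.
\end{lemma}

\begin{proof}
By (ii), the characteristic function of $S:=\sum_{\ell\in W}\ell X_\ell$ at $\vartheta\in[-\pi,\pi]$ has modulus at most
\[
\exp\Bigl(-\delta_*\e^{-2}\sum_{\ell\in W}(1-\cos\ell\vartheta)\Bigr)\le\exp\bigl(-c\min(\vartheta^2\alpha^{-3},\,\alpha^{-1})\bigr).
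\]
Fourier inversion gives $\max_kQ_z\{S=k\}\le C\alpha^{3/2}\le Cn^{-3/4}$. Conditioning on the counts outside $W$, we get $Q_z(B\cap\{|\kappa|=k\})\le Cn^{-3/4}Q_z(B)$ for every $k$. Both claims follow from Theorem \ref{th:bog}.
\end{proof}

\subsection{The long rows}

In the rest of this section, $\kappa$ has law $P_{n'}$ with $n'\sim a^2n$, where $a>0$ is fixed, and $\alpha=\gamma/\sqrt{n'}$. Put
\[
\Lambda_i:=\gamma^{-1}\sqrt n\,\ln(\sqrt n/i).
\]

\begin{lemma}\label{lm:rows}
Fix $b>0$ and $i_0\ge1$. The following hold for all sufficiently small $\eta>0$.

\textup{(a)} If $0<\beta<b/a-1$, then with probability $1-O(n^{-\beta i_0/2})$ we have $\kappa_i\le b\Lambda_i$ for all $i_0\le i\le2\eta\sqrt n$.

\textup{(b)} If $b<a$, then with probability $1-O(\exp(-n^c))$ we have $\kappa_i\ge b\Lambda_i$ for all $i\le2\eta\sqrt n$.
\end{lemma}

\begin{proof}
Let $x>2/\alpha$ and $Y:=\sum_{\ell\ge x}X_\ell$, so that $\kappa_i\ge x$ means $Y\ge i$. If $w\ge1$ and $wz^x\le\frac12$, then
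\[
E_zw^Y\le\prod_{\ell\ge x}\F(wz^\ell)\le\exp(Cwz^x/\alpha).
\]
Take $w=\alpha iz^{-x}$, with $\alpha i\le\frac12$. Markov's inequality and Lemma \ref{lm:transfer} give
\[
P_{n'}\{\kappa_i\ge x\}\le C\,\bigl(C\e^{-\alpha x}/(\alpha i)\bigr)^i ,
\]
a bound which is trivial if $w<1$. At $x=b\Lambda_i$ it is at most $C\,(C(i/\sqrt n)^\beta)^i$. For $i\le n^{1/4}$ these terms sum to $O(n^{-\beta i_0/2})$. For larger $i$ they are at most $C2^{-i}$ if $\eta$ is small. This proves (a).

Since $c_1>0$, we have $Q_z\{X_\ell\ge1\}\ge cz^\ell$ for $\ell\ge x$. Hence $E_z\e^{-Y}\le\exp(-cz^x/\alpha)$, and
\begin{equation}\label{eq:lower}
P_{n'}\{\kappa_i<x\}\le C\exp\bigl(i-c\,\e^{-\alpha x}/\alpha\bigr).
\end{equation}
At $x=b\Lambda_i$ with $b<a$, we have $\e^{-\alpha x}/\alpha\ge c\,i\,(\sqrt n/i)^{\beta'}$ for some $\beta'\in(0,1)$. This gives (b).
\end{proof}

\subsection{The long columns}

\begin{lemma}\label{lm:cols}
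For each $\xi>0$ there is $\eta>0$ such that, w.h.p.,
\[
\biggl|\frac{\kappa'_j}{a\sqrt n\,\omega^*(j/\sqrt n)}-1\biggr|\le\xi\qquad\text{for all }j\le2\eta\sqrt n .
\]
\end{lemma}

\begin{proof}
For $j\le1/\alpha$, let $Y_j:=\sum_{j\le\ell\le1/\alpha}X_\ell$. The quantity $\alpha(\kappa'_j-Y_j)$ does not depend on $j$, and it tends to $\phi(1)$ in probability by Theorem \ref{th:bog}. Since $|\phi'|$ decreases,
\[
\alpha E_zY_j=\phi(\alpha j)-\phi(1)+O(\alpha|\phi'(\alpha j)|).
\]
By \eqref{eq:slow}, the error is $o(\phi(\alpha j))$ as $\alpha j\to0$.

The function $v(x):=x^2\phi''(x)/\phi(x)^2$ is bounded on $(0,1]$ and tends to zero at $0$. For any $\xi'>0$, Chebyshev's inequality and dominated convergence give
\[
\sum_{j=1,2,4,\dots}Q_z\bigl\{\alpha|Y_j-E_zY_j|>\xi'\phi(\alpha j)\bigr\}\le\frac1{\xi'^2}\sum_{\ell\le1/\alpha}\frac{(1+\log_2\ell)\,v(\alpha\ell)}{\ell^2}\to0 .
\]
By Lemma \ref{lm:transfer}, the same holds under $P_{n'}$. Thus, w.h.p., $\alpha\kappa'_j/\phi(\alpha j)$ is as close to $1$ as we wish for all powers of two with $\alpha j$ small. Monotonicity in $j$ and slow variation of $\phi$ complete the proof.
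\end{proof}

\section{The positivity results}\label{s6}

In this section $\lambda,\mu,\nu$ have laws $P_n,P_m,P_{n-m}$, where $m/n\to s^2$, and we take $L=\sqrt n$. Put
\[
\theta:=\min(1/s,\,1/t,\,s+t)-1>0,
\]
and fix $\xi>0$ with $(1-3\xi)(1+\theta)>1+\frac34\theta$. The constant $\eta\le\xi/2$ will be sufficiently small.

Consider the rows of index $i\le2\eta\sqrt n$. Call the $i$-th row of $\lambda$, $\mu$ or $\nu$ \emph{short} if it is less than $(1-\xi)\Lambda_i$ times $1$, $s$ or $t$, respectively. Call it \emph{long} if it exceeds $(1-3\xi)\Lambda_i$ times $s+t$, $1$ or $1$, respectively. Lemma \ref{lm:rows}, with $\beta=\frac34\theta$, gives
\begin{equation}\label{eq:probs}
\begin{gathered}
P\{\text{some row is short}\}=O(\exp(-n^c)),\\
P\{\text{some row of index}\ge i_0\text{ is long}\}=O(n^{-3\theta i_0/8}).
\end{gathered}
\end{equation}

For small $\eta$ we have $\Lambda_{2i}\ge(1-\xi/2)\Lambda_i$ when $i\le\eta\sqrt n$. So, if no row is short or long,
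\begin{equation}\label{eq:room}
\lambda_i\le(1-\xi)(\mu_i+\nu_i),\qquad\lambda_{2i}\ge(1+\xi)\max(\mu_i,\nu_i)\qquad(i\le\eta\sqrt n).
\end{equation}
This implies condition (b) of Theorem \ref{th:det}, because $(\mu\cup\nu)_i\le\max(\mu_{\lceil i/2\rceil},\nu_{\lceil i/2\rceil})$.

\subsection{Universality}

\begin{theorem}\label{th:univ}
Under Assumption \textup{\ref{as}}, $\LR>0$ w.h.p., whatever the joint law of $\lambda,\mu,\nu$.
\end{theorem}

\begin{proof}
We check the conditions of Theorem \ref{th:det} with $\omega=\omega^*$. Condition (b) holds w.h.p.\ by \eqref{eq:probs} and \eqref{eq:room}. Condition (c) follows from Lemma \ref{lm:cols}, slow variation, and $\max(s,t)<1<s+t$.

Condition (a) on $[\zeta,\infty)$ follows from Theorem \ref{th:bog}. If $\omega^*(0+)<\infty$, Lemma \ref{lm:cols} shows that the heights of the first columns also converge. By monotonicity, the convergence is then uniform on $(0,\infty)$.
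\end{proof}

\subsection{The proportion of zeros}

From now on the three partitions are uniform and independent, so $\gamma=\pi/\sqrt6$.

\begin{theorem}\label{th:zeros}
Put $N:=\sqrt{6n}/\pi$, $s_n:=\sqrt{m/n}$ and $t_n:=\sqrt{1-m/n}$. Then
\begin{multline}\label{eq:zeros}
P\{\LR=0\}\sim2\,\Gamma(1/s)\,N^{1-1/s_n}+2\,\Gamma(1/t)\,N^{1-1/t_n}\\
+2\,s^{1-s}t^{1-t}\,\Gamma(s)\,\Gamma(t)\,N^{1-s_n-t_n}.
\end{multline}
The right-hand side is $n^{-\theta/2+o(1)}$, whereas the probability that \eqref{eq:weyl} holds and $\LR=0$ is $O(n^{-3\theta/4})$.
\end{theorem}

\begin{proof}
For a uniform partition $\kappa$ of $n'$, put $N':=\sqrt{6n'}/\pi$. The last claim of Lemma \ref{lm:transfer} reads
\begin{equation}\label{eq:ratio}
p(n'-k)\le C\e^{-k/N'}p(n').
\end{equation}

\emph{Reduction to \eqref{eq:weyl}.}
Define short and long columns by conjugation. As conjugation preserves the uniform law, \eqref{eq:probs} applies to columns too. Let $\mathcal G$ be the event that:
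\begin{itemize}
\item condition (a) of Theorem \ref{th:det} holds for the triple and for its conjugate;
\item no row or column is short;
\item at most one of all the rows and columns is long, and if there is one, it has index $1$.
\end{itemize}
We claim that $P(\mathcal G^c)=O(n^{-3\theta/4})$.

By monotonicity, (a) needs checking at only finitely many points $x>0$. Under $Q_z$, the height at $x\sqrt n$ is a sum of independent geometric variables with ratios bounded away from $1$. Chernoff's bound and Theorem \ref{th:bog} therefore show that (a) fails with probability $O(\e^{-c\sqrt n})$.

By \eqref{eq:probs}, it remains to bound the probability that two of the six first rows and columns are long. If they belong to different partitions, use independence. If they belong to the same partition, remove its first hook and apply \eqref{eq:ratio}:
\[
P\{\kappa_1>x,\ \kappa'_1>x\}\le\sum_{k,l>x}\frac{p(n'-k-l+1)}{p(n')}\le C\,\bigl(N'\e^{-x/N'}\bigr)^2 .
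\]
At the threshold for being long, this is $O(n^{-3\theta/4})$. The claim follows.

Suppose that $\mathcal G$ and \eqref{eq:weyl} hold. By (F1) we may assume that no column is long. Then \eqref{eq:room} for the conjugates gives condition (c).

At most one first row is long. So \eqref{eq:room} holds for $i\ge2$, and also $\lambda_2\ge\min(\mu_1,\nu_1)$. This gives condition (b) for $i\ge2$, while the case $i=1$ is part of \eqref{eq:weyl}. Theorem \ref{th:det} shows that $\LR>0$, which proves the last assertion.

Let
\[
E_1:=\{\mu_1>\lambda_1\},\qquad E_2:=\{\nu_1>\lambda_1\},\qquad E_3:=\{\lambda_1>\mu_1+\nu_1\}.
\]
Together with their three conjugate events, these describe the failure of \eqref{eq:weyl}. On $\mathcal G$, each of the six events forces a different first row or column to be long, so at most one of them occurs. Hence
\begin{equation}\label{eq:sum}
P\{\LR=0\}=2\,\bigl(P(E_1)+P(E_2)+P(E_3)\bigr)+O(n^{-3\theta/4}).
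\end{equation}

\emph{The three probabilities.}
There are $p(n'-k)$ partitions of $n'$ with a part $k$, and $p(n'-k-l)$ with two given distinct parts $k,l$. The Hardy--Ramanujan formula \cite{HR} gives $p(n'-k)\sim\e^{-k/N'}p(n')$ for $k=o(n^{3/4})$. By Bonferroni's inequalities and \eqref{eq:ratio},
\begin{equation}\label{eq:tail}
P\{\kappa_1>x\}\sim N'\e^{-x/N'},
\end{equation}
uniformly when $x/(N'\ln N')$ ranges over a compact subset of $(1,\infty)$.

By the Erd\H os--Lehner theorem \cite{EL}, $V_\kappa:=N'\e^{-\kappa_1/N'}$ converges in law to a standard exponential variable. From \eqref{eq:lower} and $V_\kappa\le N'$ we get $P\{V_\kappa>v\}\le C\e^{-cv}$. Thus all powers of $V_\kappa$ are uniformly integrable, and $E\,V_\kappa^{q}\to\Gamma(1+q)$ locally uniformly in $q>0$.

To evaluate $P(E_1)$, condition on $\lambda_1$. By Lemma \ref{lm:rows}, we may discard the event that $\lambda_1$ is short or exceeds a large multiple of $\Lambda_1$. Then \eqref{eq:tail} applies to $\mu$, with $N'=s_nN$, and
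\[
P(E_1)\sim s_nN\,E\bigl[(V_\lambda/N)^{1/s_n}\bigr]\sim\Gamma(1/s)\,N^{1-1/s_n}.
\]
The event $E_2$ is symmetric. Conditioning on $\mu_1$ and $\nu_1$ gives in the same way
\[
P(E_3)\sim N\,E\Bigl[\Bigl(\frac{V_\mu}{s_nN}\Bigr)^{s_n}\Bigl(\frac{V_\nu}{t_nN}\Bigr)^{t_n}\Bigr]\sim\frac{\Gamma(1+s)\,\Gamma(1+t)}{s^s\,t^t}\,N^{1-s_n-t_n}.
\]
Substitution into \eqref{eq:sum} proves \eqref{eq:zeros}.
\end{proof}

\subsection{The size of a typical coefficient}

\begin{theorem}\label{th:size}
For uniform partitions there is $c=c(s)>0$ such that $\LR\ge\e^{cn}$ w.h.p.
\end{theorem}

\begin{proof}
We find a sub-triple with a large coefficient and apply Theorem \ref{th:det} to the remainder. Let $r:=\lfloor\sigma\sqrt n\rfloor$, where $\sigma>0$ is small, and let $Z:=\lfloor n^{1/5}\rfloor$.

\medskip\noindent\emph{A seed.}
We use the dimension count of \cite{PPY}. Let $k:=\lfloor(r/1000)^2\rfloor$, and let $f^\kappa$ denote the number of standard tableaux of shape $\kappa$. Under the Plancherel measure on partitions of $k$, the first row is at least $j$ with probability at most $\binom kj/j!$, and so is the first column. Hence, for large $k$, some $\kappa$ of size $k$ has at most $3\sqrt k$ rows and columns and satisfies $(f^\kappa)^2\ge k!/(2p(k))$.

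We have $\sum_\chi c^\chi_{\kappa\kappa}f^\chi=\binom{2k}k(f^\kappa)^2$ and $f^\chi\le\sqrt{(2k)!}$. So some coefficient $c^\chi_{\kappa\kappa}$ is at least $2^{k-O(\sqrt k)}$. This gives a triple $(\lambda^0,\mu^0,\nu^0)$ with coefficient at least $\e^{cn}$, in which each partition has at most $r/100$ rows and columns.

\medskip\noindent\emph{Available parts.}
Under $Q_z$, the size $\ell$ is absent with probability $1-z^\ell\le\alpha\ell$, independently over $\ell$. Lemma \ref{lm:transfer}, union bounds and Chebyshev's inequality show that, if $\sigma$ is small, then w.h.p.\ in each of $\lambda,\mu,\nu$:
\begin{itemize}
\item all sizes $1,\dots,Z$ occur;
\item consecutive occurring sizes below $3r$ differ by at most $Z$;
\item at most $r/1000$ sizes below $3r$ are absent.
\end{itemize}

Take one of the three partitions, its seed $\kappa^0$, and an integer offset $1\le q\le r$. Let $x_r$ be the least part that is at least $q$. For $i=r-1,\dots,1$, let $x_i$ be the least part that is at least $x_{i+1}+1+\kappa^0_i-\kappa^0_{i+1}$. Then $x-\kappa^0$ is a strict partition. No absent size is skipped twice, so
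\begin{equation}\label{eq:greedy}
q\le x_i-\kappa^0_i-(r-i)\le q+r/1000 .
\end{equation}

Select $\nu^1$ from $\nu$ with $q=1$, and $\mu^1$ from $\mu$ with $q=Z$. For $\lambda$, consider the offsets $\lfloor0.49r\rfloor$ and $\lceil0.51r\rceil$. By \eqref{eq:greedy}, the discrepancy $|\mu^1|+|\nu^1|-|\lambda^1|$ is positive for the first selection and negative for the second.

Pass from the first selection to the second by raising $x_1$ through the occurring sizes, then $x_2$, and so on. The sequence $x-\lambda^0$ remains strictly decreasing, and each move lowers the discrepancy by at most $Z$. Stop at a selection $\lambda^1$ whose discrepancy lies in $[0,Z)$, and subtract this amount from the last part $Z$ of $\mu^1$. We now have sub-multisets with $|\lambda^1|=|\mu^1|+|\nu^1|$.

\medskip\noindent\emph{Positivity.}
The partitions $\lambda^1-\lambda^0$, $\mu^1-\mu^0$, $\nu^1-\nu^0$ differ entrywise by at most $r/20$ from the sequences
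\[
r-i+\tfrac12(r-1),\qquad r-i,\qquad r-i\qquad(1\le i\le r).
\]
These three sequences also have matching sums. A Horn triple of $q$-element subsets of $\{1,\dots,r\}$ satisfies $\sum_Ii+\sum_Jj-\sum_Kk=q(q+1)/2$. So the slack in \eqref{eq:horn} for the three sequences equals
\[
\tfrac12\,q(r-q)\ge\tfrac14\,r\min(q,r-q).
\]
The perturbation preserves the equality of sums, so its effect can be computed on the three sets or on their complements. It therefore changes the slack by at most $\frac3{20}r\min(q,r-q)$. By Theorem \ref{th:horn} the difference triple has a positive coefficient, and (F3) gives $c^{\lambda^1}_{\mu^1\nu^1}\ge\e^{cn}$.

Finally, w.h.p.\ the original triple satisfies (a) with $\zeta/2$ in place of $\zeta$, and \eqref{eq:room} holds for both rows and columns. Deleting the selected parts shortens each column by at most $r$. If $\sigma$ is small, it leaves the first $\eta\sqrt n$ rows unchanged and preserves (a) and (c), because $\eta\le\xi/2$. The remaining triple thus has a positive coefficient by Theorem \ref{th:det}. Now (F3) for unions gives $\LR\ge c^{\lambda^1}_{\mu^1\nu^1}$.
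\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th:A}}]
The size $m=|\mu|$ has weight $p(m)\,p(n-m)$. By the Hardy--Ramanujan formula, $|m-n/2|\le n^{3/4}\ln n$ except with probability smaller than any power of $n$. In this range $s_n$ and $t_n$ equal $1/\sqrt2+o(1/\ln n)$, so each power of $N$ in \eqref{eq:zeros} is asymptotic to $N^{1-\sqrt2}$.

Theorems \ref{th:zeros} and \ref{th:size} hold along every sequence $m=m(n)$ in this range, and hence uniformly over it. Averaging over $m$ gives (a), (b) and (c).
\end{proof}

\section{Examples}\label{s7}

\begin{example}
Table \ref{tab} lists several ensembles from \cite[Section 6]{Bo}, where conditions (i) and (ii) of Assumption \ref{as} are verified. Theorem \ref{th:univ} applies to the first four. They include coloured partitions and strict partitions. The last one violates condition (iii).
\end{example}

\begin{table}[ht]
\centering
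\caption{Behaviour of the limit shape at the origin ($r,b>0$, $k\in\mathbb N$).}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$\F(u)$ & order of $\omega^*(x)$ & index of $\phi''$ & covered\\
\hline
$(1-u)^{-r}$ & $\ln(1/x)$ & $-2$ & yes\\
$(1+u)^k$ & $1$ & $0$ & yes\\
$\e^{bu}$ & $1$ & $0$ & yes\\
$(-u^{-1}\ln(1-u))^r$ & $\ln\ln(1/x)$ & $-2$ & yes\\
$\exp(u/(1-u)^r)$, $r<\frac12$ & $x^{-r}$ & $-2-r$ & no\\
\hline
\end{tabular}
\end{table}

\begin{example}
Take uniform partitions with $s>t$. Then $1/s<\min(1/t,\,s+t)$, so the first term of \eqref{eq:zeros} dominates. Almost all zeros arise because $\mu$ does not fit inside $\lambda$. For example, if $|\mu|=\frac34n$, then
\[
P\{\LR=0\}\sim2\,\Gamma(2/\sqrt3)\,\bigl(\sqrt{6n}/\pi\bigr)^{1-2/\sqrt3}.
\]
When $|\mu|=|\nu|$, all three terms have the same order. The decay is very slow: the main term in Theorem \ref{th:A}(a) still exceeds $1$ at $n=10^4$. Tables of small coefficients therefore give little hint of the limiting behaviour.
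\end{example}

\begin{example}
Convexity cannot simply be dropped. Let $\lambda,\mu,\nu$ be squares of sides $5k$, $3k$, $4k$. They are dilates of one shape, and their sizes match. For a rectangle $\lambda$, however, $\LR>0$ only if $\nu$ is the rotated complement of $\mu$ in $\lambda$. Hence $\LR=0$ for every $k$.
\end{example}

\end{document}
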